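\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\bE{\mathbb{E}}
\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bfeta}{\boldsymbol{\eta}}

\begin{document}

\title{Exact moment growth for the one-dimensional hyperbolic Anderson model:
a short proof by causal chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
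\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Balan, Chen and Wang on the
exact growth of the moments of the Skorohod solution of the one-dimensional
hyperbolic Anderson model with noise covariance $|t|^{-\beta}|x|^{-\alpha}$,
$\alpha,\beta\in(0,1)$. The result holds jointly in the time and the order of
the moment. We use the fact that the chaos kernels are multiples of the
indicator functions of chains for the causal order. Concatenating and reflecting chains
replaces the analysis of a deterministic wave equation. An elementary bound on
the coefficients of a nonnegative power series replaces Gaussian isoperimetry.
\end{abstract}

\tableofcontents

\section{Introduction}

This article is about the one-dimensional hyperbolic Anderson model
\begin{equation}\label{E:HAM}
  \begin{cases}
    \dfrac{\partial^2 u}{\partial t^2}=\dfrac{\partial^2 u}{\partial x^2}
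    +\sqrt{\theta}\,u\,\dot W, \quad t>0,\ x\in\bR,\\[1em]
    u(0,\cdot)=1,\quad \dfrac{\partial u}{\partial t}(0,\cdot)=0.
  \end{cases}
\end{equation}
The parameters $\theta>0$ and $\alpha,\beta\in(0,1)$ are fixed. The noise $W$ is
centered, Gaussian, and indexed by
$\cD\coloneqq C_c^\infty((0,\infty)\times\bR)$, with
\[
  \bE[W(\varphi)W(\psi)]=\langle\varphi,\psi\rangle_{\cH}\coloneqq
  \iint\varphi(\xi)\psi(\eta)Q(\xi-\eta)\,\ud\xi\,\ud\eta,
  \qquad Q(t,x)\coloneqq|t|^{-\beta}|x|^{-\alpha}.
\]
A solution is an adapted random field satisfying
\[
  u(t,x)=1+\sqrt\theta\int_0^t\!\int_{\bR}G(t-s,x-y)u(s,y)W(\delta s,\delta y),
  \qquad G(t,x)\coloneqq\tfrac12 1_{\{|x|<t\}},
\]
where the integral is a Skorohod integral. Balan~\cite{B12} proved that there is
exactly one solution. We denote it by $u_\theta$, and we write $\|\cdot\|_p$ for
the $L^p(\Omega)$-norm.

\medskip

Let us review what is known about the moments. Dalang and Mueller~\cite{DM09}
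found their order of growth in dimension three, for a noise that is white in
time. For noise that is fractional in time, the order of growth of the second
moment was determined in~\cite{B12,BC16}. Exact constants were obtained for
time-independent noise by Balan, L.~Chen and X.~Chen~\cite{BCC22}, and for
rougher time-independent noise by Wang, Xia and Zheng~\cite{WXZ26}. For
time-dependent noise in the Stratonovich regime, L.~Chen~\cite{C26} identified
the constant for the second moment. Equation~\eqref{E:HAM} was treated by Balan,
L.~Chen and Wang in~\cite{BCW1} and its companion~\cite{BCW2}. Our purpose is to
give a simpler proof of their theorem, which we now state. Put
\[
  t_p\coloneqq(p-1)^{\frac{1}{4-\alpha-\beta}}\,t,\qquad p\ge2,\ t>0.
\]

\begin{theorem}[{\cite[Theorem 1.1]{BCW1}}]\label{T:main}
  The constant $D$ defined in~\eqref{E:D} lies in $(0,\infty)$. For every
  $x\in\bR$,
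  \begin{equation}\label{E:main}
    \lim_{t_p\to\infty}t_p^{-\frac{4-\alpha-\beta}{3-\alpha}}
    \log\|u_\theta(t,x)\|_p=\theta^{\frac1{3-\alpha}}D,
  \end{equation}
  the limit being taken jointly over $p\ge2$ and $t>0$. In particular,
  \begin{align}
    \lim_{p\to\infty}p^{-\frac{4-\alpha}{3-\alpha}}\log\bE|u_\theta(t,x)|^p
    &=\theta^{\frac1{3-\alpha}}t^{\frac{4-\alpha-\beta}{3-\alpha}}D
    &&(t>0),\label{E:main-p}\\
    \lim_{t\to\infty}t^{-\frac{4-\alpha-\beta}{3-\alpha}}
    \log\bE|u_\theta(t,x)|^p
    &=p(p-1)^{\frac1{3-\alpha}}\theta^{\frac1{3-\alpha}}D
    &&(p\ge2).\label{E:main-t}
  \end{align}
\end{theorem}

The constant is
\begin{equation}\label{E:D}
  D\coloneqq\sup_{f\in\cF_+}\Big\{\Phi(V_f)-\frac12\|f\|_{\cK}^2\Big\},
\end{equation}
where the symbols have the same meaning as in~\cite{BCW1}.

\medskip

\noindent\textit{(i)} Points of $E\coloneqq((0,\infty)\times\bR)^2$ are written
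$\omega=(a,y,b,z)$. We set $\cK\coloneqq L^2(E,\fm)$ and
$\cF_+\coloneqq\{f\in C_c^\infty(E);f\ge0\}$, where
\[
  \fm(\ud\omega)\coloneqq w_\beta(a)w_\alpha(b)\,\ud a\,\ud y\,\ud b\,\ud z,
  \qquad w_\nu(a)\coloneqq a^{\nu/2-1}/\Gamma(\nu/2).
\]

\noindent\textit{(ii)} With $\fg_a(v)\coloneqq(4a/\pi)^{1/4}e^{-2av^2}$, we put,
for $\xi=(t,x)\in\bR^2$,
\[
  K_\xi(\omega)\coloneqq\fg_a(t-y)\fg_b(x-z),\qquad
  V_f(\xi)\coloneqq\int_EK_\xi f\,\ud\fm.
\]

\noindent\textit{(iii)} For bounded measurable functions $q\ge0$ on $\bR$ and
$V\ge0$ on $[0,1]\times\bR$,
\[
  \lambda(q)\coloneqq\sup_{\substack{g\in H^1(\bR)\\ \|g\|_{L^2}=1}}
  \int_{\bR}\big(qg^2-(g')^2\big)\,\ud x,\qquad
  \Phi(V)\coloneqq\int_0^1\sqrt{\lambda(V(t,\cdot))}\,\ud t.
\]

The existing proof has two main parts. The first, in~\cite{BCW2}, finds the growth rate
$\Phi(V)$ of a wave equation with deterministic potential $V$. It uses
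regularity theory and energy estimates for the upper bound, and Dirichlet
eigenfunctions for the lower bound. The second, in~\cite{BCW1}, transfers this
rate to the second moment. It uses a smooth complex Gaussian potential, bounds on
its supremum, a description of its Cameron--Martin space, and the Gaussian
isoperimetric inequality. We replace both parts by elementary arguments.

For the first part, we view the deterministic solution as a weighted sum over
causal chains. If the potential does not depend on time, the sum over a causal
diamond is supermultiplicative in the height of the diamond. Its Laplace
transform is a geometric series, from which we read off its growth rate.
Supermultiplicativity then gives an upper bound with prefactor one, which a
reflection extends to all diamonds (Lemma~\ref{L:diamond}). The time-dependent
case follows by stacking diamonds for the lower bound, and by covering chains
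with diamonds for the upper bound. No differential equation has to be analyzed.

For the second part, we compare $Q$ with a kernel of finite rank $m$. The second
moment for such a kernel is $\sum_{\bk}\bk!\,a_{\bk}^2$, where the
$a_{\bk}\ge0$ are the Taylor coefficients of a deterministic solution $F(\bz)$,
$\bz\in[0,\infty)^m$. We bound $a_{\bk}$ by evaluating $F$ at the single point
$(\sqrt{k_j}+L)_{j\le m}$ (Lemma~\ref{L:series}). The rank $m$ is of the same order
as the logarithm of the moment, so the unshifted point $(\sqrt{k_j})_{j\le m}$
would lose too much. A large shift $L$ makes the sum over $\bk$ negligible, and
it changes the potential only slightly.

\medskip

Several steps are taken from earlier work, and are proved again here. From
\cite{BCW1} we keep the re-scaling, the factorization~\eqref{E:factor}, and the
use of submultiplicativity to remove a cut-off. We also keep the lower bound by a
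Wick exponential, which goes back to~\cite{BCC22}, and L\^e's reduction to
$p=2$~\cite{Le16}. Freezing the potential on short time intervals is done
in~\cite{BCW2}. Sums over chains are used for Klein--Gordon propagators in causal
set theory~\cite{J08}. The operator in Lemma~\ref{L:diamond} is that of the
Birman--Schwinger principle~\cite{Bi61,Sch61}, and the argument for $D>0$ is the
weak coupling effect in dimension one~\cite{Si76}. The sum
$\sum_{\bk}\bk!\,a_{\bk}^2$ is a squared Bargmann norm~\cite{Ba61}, and
estimating a nonnegative coefficient by one value of the series is the classical
saddle-point bound~\cite{FS09}. Apart from textbook facts, the only results we
use without proof are the chaos expansion of $u_\theta$ and Nelson's inequality.

\medskip

Section~\ref{S:background} states these two results. Section~\ref{S:rescaled}
re-scales the solution and introduces the sums over chains.
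Section~\ref{S:wave} treats deterministic potentials. The upper bound is proved
in Section~\ref{S:UB} for $p=2$ and in Section~\ref{S:UBp} for all $p$.
Section~\ref{S:LB} contains the lower bound and concludes the proof.

\section{Background}\label{S:background}

This section collects the facts we need about the noise and the solution;
see~\cite[Chapter~1]{N06} for the general theory.

\medskip

\noindent\textbf{Multiple integrals.} The noise extends to an isonormal process
on the completion $\cH$ of $\cD$. Its multiple integrals $I_n$ are orthogonal for
different $n$, and
$\bE[I_n(g)I_n(g')]=n!\langle g,g'\rangle_{\cH^{\otimes n}}$ for symmetric
$g,g'$. For $h\in\cH$ and $r\ge1$, the Wick exponential
$\cE(h)\coloneqq\exp(W(h)-\frac12\|h\|_{\cH}^2)$ satisfies
\begin{equation}\label{E:wick}
  \bE[I_n(g)\cE(h)]=\langle g,h^{\otimes n}\rangle_{\cH^{\otimes n}},\qquad
  \|\cE(h)\|_r=e^{(r-1)\|h\|_{\cH}^2/2}.
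\end{equation}

Let $g$ be a bounded measurable function on $((0,\infty)\times\bR)^n$ with
bounded support. It is the a.e.\ limit of a uniformly bounded sequence in the
algebraic tensor power of $\cD$, with supports in a fixed bounded set. Since $Q$
is locally integrable, this sequence converges in $\cH^{\otimes n}$. Thus
$g\in\cH^{\otimes n}$, and its norm is given by the usual integral against
$\prod_jQ(\xi_j-\eta_j)$.

\medskip

\noindent\textbf{Chaos expansion.} By~\cite{B12}, we have in $L^2(\Omega)$
\begin{equation}\label{E:chaos}
  u_\theta(t,x)=1+\sum_{n\ge1}\theta^{n/2}I_n(G_n),\qquad
  G_n(\xi_1,\dots,\xi_n)\coloneqq\prod_{j=1}^nG(\xi_{j+1}-\xi_j),
\end{equation}
where $\xi_1,\dots,\xi_n\in(0,\infty)\times\bR$ and $\xi_{n+1}=(t,x)$.

\medskip

\noindent\textbf{Hypercontractivity.} Nelson's inequality (\cite{Ne73},
\cite[Theorem~1.4.1]{N06}) states that if $\sum_nI_n(g_n)$ converges in
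$L^2(\Omega)$ and $p\ge2$, then
\begin{equation}\label{E:nelson}
  \Big\|\sum_{n\ge0}(p-1)^{-n/2}I_n(g_n)\Big\|_p
  \le\Big\|\sum_{n\ge0}I_n(g_n)\Big\|_2.
\end{equation}

\noindent\textbf{Factorization of the covariance.} We have
$\int_{\bR}\fg_a(t-y)\fg_a(s-y)\,\ud y=e^{-a(t-s)^2}$ and
$\int_0^\infty e^{-av^2}w_\nu(a)\,\ud a=|v|^{-\nu}$. Hence, with values in
$(0,\infty]$,
\begin{equation}\label{E:factor}
  \int_EK_\xi K_\eta\,\ud\fm=Q(\xi-\eta).
\end{equation}

\section{Re-scaled solution}\label{S:rescaled}

Here we reduce Theorem~\ref{T:main} to a statement about one large parameter
$R$, which plays the role of the wave speed.

\medskip

For $R>0$, the \emph{causal order} on $\bR^2$ is defined by
\[
  (s,y)\prec(t,x)\quad\Longleftrightarrow\quad|x-y|<R(t-s).
\]
It is a strict partial order, by the triangle inequality. A \emph{chain} is a
finite family of pairwise comparable points. Let $\chi_n(\xi_1,\dots,\xi_n)$ be
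$1$ if the points form a chain and $0$ otherwise, with $\chi_0=\chi_1=1$. This is
a symmetric function. Let
\[
  \Delta\coloneqq\{(s,y);\ s>0,\ (s,y)\prec(1,0)\}\subset(0,1)\times(-R,R).
\]
The dependence of $\prec$, $\chi_n$ and $\Delta$ on $R$ is left implicit. For
$p\ge2$, set
\[
  U_{R,p}\coloneqq\sum_{n\ge0}\frac1{n!}\Big(\frac{R}{4(p-1)}\Big)^{n/2}
  I_n(\chi_n1_{\Delta^n}).
\]

\begin{lemma}\label{L:scaling}
  If $R=\theta^{\frac1{3-\alpha}}t_p^{\frac{4-\alpha-\beta}{3-\alpha}}$, then the
  series $U_{R,p}$ converges in $L^2(\Omega)$ and has the same law as
  $u_\theta(t,x)$.
\end{lemma}

\begin{proof}
  Let $\tau(s,y)\coloneqq(s/t,R(y-x)/t)$. This map sends $(t,x)$ to $(1,0)$, and
  $G(\xi-\eta)=\frac12 1_{\{\tau\eta\prec\tau\xi\}}$. A chain has exactly one
  increasing enumeration, so the symmetrization of $G_n$ is
  $\frac{2^{-n}}{n!}(\chi_n1_{\Delta^n})(\tau\xi_1,\dots,\tau\xi_n)$. A change of
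  variables gives $\|\varphi\circ\tau\|_{\cH}=c\|\varphi\|_{\cH}$, where
  $c^2=t^{4-\alpha-\beta}R^{\alpha-2}$. Therefore
  $\widehat W(\varphi)\coloneqq c^{-1}W(\varphi\circ\tau)$ has the law of $W$. In
  terms of its multiple integrals $\widehat I_n$, the $n$-th term
  of~\eqref{E:chaos} is
  $\frac1{n!}(\theta c^2/4)^{n/2}\widehat I_n(\chi_n1_{\Delta^n})$. Finally,
  $\theta c^2=R/(p-1)$ by the choice of $R$.
\end{proof}

Every pair $(R,p)$ arises in this way. So~\eqref{E:main} says that
$R^{-1}\log\|U_{R,p}\|_p\to D$ as $R\to\infty$, uniformly in $p\ge2$.

\medskip

We will work with two sums over chains. For a measurable set $S\subset\bR^2$, a
measurable potential $V\ge0$ on $S$, and a measurable kernel $\rho\ge0$ on
$\Delta\times\Delta$, let
\begin{align*}
  Z(V;S)&\coloneqq\sum_{n\ge0}\frac{(R/2)^n}{n!}\int_{S^n}\chi_n(\bxi)
  \prod_{j=1}^nV(\xi_j)\,\ud\bxi,\qquad v_R(V)\coloneqq Z(V;\Delta),\\
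  M_R(\rho)&\coloneqq\sum_{n\ge0}\frac{(R/4)^n}{n!}\int_{\Delta^n\times\Delta^n}
  \chi_n(\bxi)\chi_n(\bfeta)\prod_{j=1}^n\rho(\xi_j,\eta_j)\,\ud\bxi\,\ud\bfeta.
\end{align*}
The terms with $n=0$ equal $1$, and the sums are non-decreasing in $V$, $S$ and
$\rho$. A function $\rho$ on $\bR^2$ is identified with the kernel
$\rho(\xi-\eta)$. By orthogonality,
\begin{equation}\label{E:second}
  \|U_{R,2}\|_2^2=M_R(Q).
\end{equation}

\begin{lemma}\label{L:mult}
  a) If $S$ and $S'$ are disjoint, then $Z(V;S\cup S')\le Z(V;S)Z(V;S')$.
  Equality holds if $\xi\prec\xi'$ for all $\xi\in S$ and $\xi'\in S'$.

  \noindent b) $M_R(\rho+\rho')\le M_R(\rho)M_R(\rho')$.
\end{lemma}

\begin{proof}
  By symmetry and the binomial formula,
  \[
    Z(V;S\cup S')=\sum_{k,l\ge0}\frac{(R/2)^{k+l}}{k!\,l!}
    \int_{S^k\times(S')^l}\chi_{k+l}(\bxi,\bxi')
    \prod_{i=1}^kV(\xi_i)\prod_{j=1}^lV(\xi'_j)\,\ud\bxi\,\ud\bxi'.
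  \]
  A subfamily of a chain is a chain, so
  $\chi_{k+l}(\bxi,\bxi')\le\chi_k(\bxi)\chi_l(\bxi')$. This is an equality when
  every point of $S$ precedes every point of $S'$, and a) follows. For b), expand
  $\prod_j(\rho+\rho')(\xi_j,\eta_j)$ in the same way, and apply the inequality
  to both factors $\chi_{k+l}$.
\end{proof}

\section{Growth rate for a deterministic potential}\label{S:wave}

The sum $v_R(V)$ is the Picard series, at $(1,0)$, of the equation
$v_{tt}=R^2(v_{xx}+Vv)$ with initial data $(1,0)$. We estimate it in this section
directly from its definition.

\medskip

Dilating a test function shows that $\lambda(q)\ge0$. Also, $\lambda$ is
non-decreasing and translation invariant, and $\lambda(q+c)=\lambda(q)+c$ for
constants $c\ge0$. Hence
\begin{equation}\label{E:Phi}
  \Phi(V)\le\Phi(V')+\sqrt c\qquad\text{whenever}\quad V\le V'+c.
\end{equation}

\subsection{Time-independent potentials}

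The \emph{diamond} between two points is
$\Diamond(\xi,\eta)\coloneqq\{\zeta;\ \xi\prec\zeta\prec\eta\}$.

\begin{lemma}\label{L:diamond}
  Let $q:\bR\to[0,\infty)$ be bounded and measurable, and regard it as a
  potential on $\bR^2$ that does not depend on time. Let $s<t$. Then
  \begin{equation}\label{E:diamond-lim}
    \lim_{R\to\infty}\frac1R\log Z\big(q;\Diamond((s,0),(t,0))\big)
    =(t-s)\sqrt{\lambda(q)},
  \end{equation}
  and for all $R>0$ and $x,y\in\bR$,
  \begin{equation}\label{E:diamond-UB}
    Z\big(q;\Diamond((s,y),(t,x))\big)\le e^{R(t-s)\sqrt{\lambda(q)}}.
  \end{equation}
\end{lemma}

\begin{proof}
  Multiplying all times by $R$, we may work with speed $R=1$ and diamonds of
  height $T=R(t-s)$. Let $A(T)\coloneqq Z(q;\Diamond((0,0),(T,0)))\in[1,\infty)$.

  \medskip

  \textit{Step 1: the rate exists.} The function $A$ is non-decreasing. The
  diamond of height $T+T'$ contains those of heights $T$ and $T'$, stacked one
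  on the other. So Lemma~\ref{L:mult}.a) gives $A(T+T')\ge A(T)A(T')$. By Fekete's
  lemma,
  \begin{equation}\label{E:fekete}
    \gamma\coloneqq\lim_{T\to\infty}\frac{\log A(T)}{T}
    =\sup_{T>0}\frac{\log A(T)}{T}\in[0,\infty].
  \end{equation}
  In particular, $\widehat A(\mu)\coloneqq\int_0^\infty e^{-\mu T}A(T)\,\ud T$ is
  finite for $\mu>\gamma$ and infinite for $0<\mu<\gamma$.

  \medskip

  \textit{Step 2: $\gamma=\sqrt{\lambda(q)}$.} Fix $\mu>0$. Let
  $r(x)\coloneqq e^{-\mu|x|}/(2\mu)$ and $Bg\coloneqq r*(qg)$. Equip $H^1(\bR)$
  with the inner product $\langle g,h\rangle_\mu\coloneqq\int(g'h'+\mu^2gh)$.
  Since $\mu^2r-r''=\delta_0$,
  \[
    \langle g,r\rangle_\mu=g(0),\qquad\langle Bg,h\rangle_\mu=\int qgh.
  \]
  Thus $B$ is a bounded, self-adjoint, nonnegative definite operator on $H^1(\bR)$.

  List a chain in $\Diamond((0,0),(T,0))$ in increasing order. Let
  $x_1,\dots,x_n$ be its positions, and $x_0=x_{n+1}=0$. The $n+1$ time
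  increments add up to $T$, and are only required to exceed $|x_{j+1}-x_j|$. Since
  $\int_{|x|}^\infty e^{-\mu s}\,\ud s=2r(x)$, Tonelli's theorem gives
  \[
    \widehat A(\mu)=2\sum_{n\ge0}\int_{\bR^n}\prod_{j=0}^nr(x_{j+1}-x_j)
    \prod_{j=1}^nq(x_j)\,\ud x_1\cdots\ud x_n
    =2\sum_{n\ge0}\langle B^nr,r\rangle_\mu.
  \]

  Suppose that $\mu^2>\lambda(q)$, and put
  $c=(\mu^2-\lambda(q))/(1+\|q\|_\infty)$. By the definition of $\lambda(q)$,
  \[
    \langle Bg,g\rangle_\mu\le\|g\|_\mu^2-(\mu^2-\lambda(q))\|g\|_{L^2}^2
    \le\|g\|_\mu^2-c\langle Bg,g\rangle_\mu.
  \]
  So $\|B\|\le1/(1+c)<1$, the series converges, and $\gamma\le\mu$. Hence
  $\gamma\le\sqrt{\lambda(q)}$.

  Suppose next that $\mu>\gamma$, so that $\langle B^nr,r\rangle_\mu$ is bounded
  in $n$. Let $g\in C_c^\infty(\bR)$ with $\|g\|_\mu=1$, and choose $C$ with
  $|g|\le Cr$. We apply Jensen's inequality to the spectral measure of $B$ at
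  $g$, and then use that $B$ has a nonnegative kernel. For $n\ge1$, this gives
  \[
    \Big(\int qg^2\Big)^n\le\langle B^ng,g\rangle_\mu=\int qg\,B^{n-1}g
    \le C^2\int qr\,B^{n-1}r=C^2\langle B^nr,r\rangle_\mu.
  \]
  Letting $n\to\infty$, we obtain $\int qg^2\le1=\|g\|_\mu^2$. By homogeneity and
  density, $\lambda(q)\le\mu^2$. Hence $\gamma=\sqrt{\lambda(q)}$, which
  is~\eqref{E:diamond-lim}.

  \medskip

  \textit{Step 3: reflection.} Since $\lambda$ is translation invariant, it is
  enough to prove~\eqref{E:diamond-UB} for $S=\Diamond((0,0),(T,x))$. We may
  assume $|x|<T$, as otherwise $S$ is empty. Reflection about time $T$ preserves
  chains and the potential, and it maps $S$ onto $S'=\Diamond((T,x),(2T,0))$.
  Every point of $S$ precedes every point of $S'$, and both sets lie in
  $\Diamond((0,0),(2T,0))$. By Lemma~\ref{L:mult}.a) and~\eqref{E:fekete},
  \[
    Z(q;S)^2=Z(q;S\cup S')\le A(2T)\le e^{2T\gamma}.\qedhere
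  \]
\end{proof}

\subsection{Time-dependent potentials}

For an integer $N\ge1$, let $J_i\coloneqq[\frac{i-1}N,\frac iN)$,
$1\le i\le N$. An \emph{$N$-step potential} is a bounded measurable function
$V\ge0$ on $[0,1)\times\bR$ such that $V(t,\cdot)$ does not depend on $t\in J_i$,
for each $i$. (Values at $t=1$ affect neither $v_R$ nor $\Phi$.)

\begin{theorem}\label{T:det}
  a) For every $N$-step potential $V$ and every $R>0$,
  \[
    v_R(V)\le(2R+1)^{2N}e^{(R+2N)\Phi(V)}.
  \]
  b) Let $V\ge0$ be bounded and measurable on $[0,1]\times\bR$, with
  $t\mapsto V(t,\cdot)$ continuous for the supremum norm. Then
  $\liminf_{R\to\infty}R^{-1}\log v_R(V)\ge\Phi(V)$.
\end{theorem}

\begin{proof}
  a) Let $q_i$ be the value of $V$ on $J_i$, and $S_i=J_i\times(-R,R)$. By
  Lemma~\ref{L:mult}.a), $v_R(V)\le\prod_iZ(q_i;S_i)$. Given a nonempty chain in
  $S_i$, round the positions of its first and last points towards zero, to
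  integers $k,l\in[-R,R]$. The rounding errors are less than $1$, so the chain
  lies in
  \[
    \Diamond\Big(\big(\tfrac{i-1}N-\tfrac1R,k\big),
    \big(\tfrac iN+\tfrac1R,l\big)\Big).
  \]
  There are at most $(2R+1)^2$ such diamonds. By~\eqref{E:diamond-UB},
  \[
    Z(q_i;S_i)\le(2R+1)^2e^{(R/N+2)\sqrt{\lambda(q_i)}}.
  \]
  Multiply over $i$, and use $\Phi(V)=N^{-1}\sum_i\sqrt{\lambda(q_i)}$.

  b) Let $w$ be the modulus of continuity of $t\mapsto V(t,\cdot)$. Put
  $q_i(x)=\inf_{t\in J_i}V(t,x)$ and
  $\Diamond_i=\Diamond((\frac{i-1}N,0),(\frac iN,0))$. These diamonds lie in
  $\Delta$, each preceding the next, so $v_R(V)\ge\prod_iZ(q_i;\Diamond_i)$ by
  Lemma~\ref{L:mult}.a). By~\eqref{E:diamond-lim} and~\eqref{E:Phi},
  \[
    \liminf_{R\to\infty}\frac1R\log v_R(V)\ge\frac1N\sum_{i=1}^N
    \sqrt{\lambda(q_i)}\ge\Phi(V)-\sqrt{w(1/N)}.
  \]
  Now let $N\to\infty$.
\end{proof}

\begin{remark}
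  For $V$ as in b), apply a) to the step potential $\sup_{t\in J_i}V(t,x)$ and
  use~\eqref{E:Phi}. This recovers both parts of~\cite[Theorem~1.1]{BCW2},
  without any smoothness in space. What matters below is that the bound in a)
  depends on $V$ only through $\Phi(V)$, however large $V$ is.
\end{remark}

\section{Upper bound for the second moment}\label{S:UB}

This section is devoted to the following estimate.

\begin{theorem}\label{T:UB}
  $\displaystyle\limsup_{R\to\infty}\frac1R\log M_R(Q)\le2D$.
\end{theorem}

We may assume that $D<\infty$; this is verified in Section~\ref{S:LB}. We first
treat kernels of finite rank, and then compare $Q$ with such kernels.

\subsection{Kernels of finite rank}

We use multi-indices $\bk\in\{0,1,\dots\}^m$, with $\bk!=\prod_jk_j!$ and
$\bz^{\bk}=\prod_jz_j^{k_j}$. We write $|\bz|$ for the Euclidean norm and
$\mathbf 1=(1,\dots,1)$. For $L\ge1$, let
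\[
  \sigma(L)\coloneqq\sum_{k\ge0}\frac{k!\,e^k}{(\sqrt k+L)^{2k}}.
\]

\begin{lemma}\label{L:series}
  Let $F(\bz)=\sum_{\bk}a_{\bk}\bz^{\bk}$ with all $a_{\bk}\ge0$. If
  $F(\bz+L\mathbf1)\le\Lambda e^{|\bz|^2/2}$ for all $\bz\in[0,\infty)^m$, then
  \[
    \sum_{\bk}\bk!\,a_{\bk}^2\le\Lambda^2\sigma(L)^m.
  \]
  Moreover, $\sigma(L)\to1$ as $L\to\infty$.
\end{lemma}

\begin{proof}
  Take $z_j=\sqrt{k_j}$ and keep only the term of index $\bk$. This gives
  \[
    a_{\bk}\le\Lambda\prod_{j=1}^m\frac{e^{k_j/2}}{(\sqrt{k_j}+L)^{k_j}}.
  \]
  Square, multiply by $\bk!$, and sum. For the last claim, the term $k=0$ of
  $\sigma(L)$ is $1$, and every other term tends to $0$. Since
  $k!\,e^k\le ek^{k+1}$, the $k$-th term is at most
  $ek(1+k^{-1/2})^{-2k}\le ek\,4^{-\sqrt k}$ for $k\ge1$. So dominated convergence
  applies.
\end{proof}

\begin{proposition}\label{P:rank}
  Fix $N\ge1$, $\kappa\in(0,1)$ and $C>0$. Suppose that for each $R\ge1$ we are
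  given an integer $m\le CR$, functions $f_1,\dots,f_m\in\cF_+$ that are
  orthonormal in $\cK$, and $N$-step potentials $\phi_1,\dots,\phi_m$ such that
  \begin{equation}\label{E:phi}
    \phi_j\le\kappa V_{f_j}\quad(1\le j\le m),\qquad\sum_{j=1}^m\phi_j\le C.
  \end{equation}
  Then the kernels $P_R(\xi,\eta)\coloneqq\sum_j\phi_j(\xi)\phi_j(\eta)$ satisfy
  $\limsup_{R\to\infty}R^{-1}\log M_R(P_R)\le2D$.
\end{proposition}

\begin{proof}
  Let $F(\bz)\coloneqq v_R(R^{-1/2}\sum_jz_j\phi_j)$. For a multi-index $\bk$
  with sum $n$, put
  \[
    a_{\bk}\coloneqq\frac{(R/4)^{n/2}}{\bk!}\int_{\Delta^n}\chi_n\,
    \big(\phi_1^{\otimes k_1}\otimes\cdots\otimes\phi_m^{\otimes k_m}\big)
    \,\ud\bxi\ge0.
  \]
  The multinomial formula and the symmetry of $\chi_n$ give
  \[
    F(\bz)=\sum_{\bk}a_{\bk}\bz^{\bk},\qquad
    M_R(P_R)=\sum_{\bk}\bk!\,a_{\bk}^2.
  \]

  Take $L=R^{1/4}$ and $\bz\in[0,\infty)^m$. The function
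  $f=\kappa R^{-1/2}\sum_jz_jf_j$ belongs to $\cF_+$, and
  $\|f\|_{\cK}^2=\kappa^2|\bz|^2/R$. By~\eqref{E:phi}, the $N$-step potential
  $V=R^{-1/2}\sum_j(z_j+L)\phi_j$ satisfies $V\le V_f+CR^{-1/4}$. Hence,
  by~\eqref{E:Phi} and the definition of $D$,
  \[
    \Phi(V)\le D+\frac{\kappa^2|\bz|^2}{2R}+\sqrt C\,R^{-1/8}.
  \]
  Let $R$ be so large that $(R+2N)\kappa^2\le R$. Then Theorem~\ref{T:det}.a)
  gives $F(\bz+L\mathbf1)=v_R(V)\le\Lambda_Re^{|\bz|^2/2}$ for all $\bz$, where
  \[
    \Lambda_R=(2R+1)^{2N}\exp\big\{(R+2N)(D+\sqrt C\,R^{-1/8})\big\}.
  \]
  By Lemma~\ref{L:series},
  \[
    \frac1R\log M_R(P_R)\le\frac2R\log\Lambda_R+C\log\sigma(R^{1/4})
    \longrightarrow2D.\qedhere
  \]
\end{proof}

\subsection{Introducing and removing a cut-off}

We approximate the integral~\eqref{E:factor} from below. For $N\ge2$, let
$\kappa_N\coloneqq1-1/N$. If $\omega=(a,y,b,z)$ satisfies $2/N\le a,b\le N$,
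$|t-y|\le N$ and $|x-z|\le N$, set
\[
  K^N_{t,x}(\omega)\coloneqq\kappa_N^2\min\big\{K_{s,x}(\omega');\
  |s-t|\le1/N,\ |\omega'-\omega|_\infty\le1/N\big\}.
\]
Otherwise set $K^N_{t,x}(\omega)\coloneqq0$. This function depends on $t,x,y,z$
only through $t-y$ and $x-z$, so we can define a bounded function $Q_N$ by
\[
  Q_N(\xi-\eta)\coloneqq\int_EK^N_\xi K^N_\eta\,\ud\fm.
\]
Since $K$ is continuous, $K^N\uparrow K$ pointwise. By~\eqref{E:factor} and
monotone convergence, $Q_N\uparrow Q$.

\begin{lemma}\label{L:QN}
  For every $N\ge2$, $\limsup_{R\to\infty}R^{-1}\log M_R(Q_N)\le2D$.
\end{lemma}

\begin{proof}
  Write $\kappa=\kappa_N$ and let $R\ge1$. Let $E_1,\dots,E_m$ be the open cubes
  of the grid $N^{-1}\bZ^4$ that lie in
  \[
    [2/N,N]\times[-N,N+1]\times[2/N,N]\times[-R-N-1,R+N+1].
  \]
  For $\xi\in\Delta$, $K^N_\xi$ vanishes a.e.\ outside these cubes. We have
  $m\le CR$ and $\fm(E_j)^{-1/2}\le C$, where $C$ denotes constants that do not
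  depend on $R$.

  Approximating $\fm(E_j)^{-1/2}1_{E_j}$ in $\cK$, choose $f_j\in\cF_+$ supported
  in $E_j$ such that $\|f_j\|_{\cK}=1$ and
  $\int f_j\,\ud\fm\ge\kappa\,\fm(E_j)^{1/2}$. These functions are orthonormal.
  Define $N$-step potentials by
  \[
    \phi_j(t,x)\coloneqq\kappa^2\,\fm(E_j)^{1/2}
    \inf\big\{K_{s,x}(\omega);\ s\in J_i,\ \omega\in E_j\big\},\qquad t\in J_i.
  \]
  Both conditions in~\eqref{E:phi} hold. Indeed,
  $\kappa V_{f_j}(\xi)\ge\kappa(\inf_{E_j}K_\xi)\int f_j\,\ud\fm\ge\phi_j(\xi)$,
  and
  \[
    \sum_j\phi_j(\xi)\le\sum_j\fm(E_j)^{-1/2}\int_{E_j}K_\xi\,\ud\fm
    \le C\int_{\{2/N\le a,b\le N\}}K_\xi\,\ud\fm,
  \]
  where the last integral is finite and does not depend on $\xi$.

  The intervals $J_i$ and the cubes $E_j$ have side $1/N$, so
  $K^N_\xi\le\fm(E_j)^{-1/2}\phi_j(\xi)$ on $E_j$. Therefore
  $Q_N(\xi-\eta)\le\sum_j\phi_j(\xi)\phi_j(\eta)$ for $\xi,\eta\in\Delta$, and
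  Proposition~\ref{P:rank} applies.
\end{proof}

Two crude bounds take care of $Q-Q_N$.

\begin{lemma}\label{L:crude}
  Let $\rho\in L^1(\bR^2)$ and $\psi\in L^1(\bR)$ be nonnegative, and regard
  $\psi$ as a function of time only. Then for all $R>0$,
  \[
    \log M_R(\rho)\le R\,\|\rho\|_{L^1}^{1/2},\qquad
    \log M_R(\psi)\le R\,(3\|\psi\|_{L^1})^{1/3}.
  \]
\end{lemma}

\begin{proof}
  Fix times $0<s_1<\dots<s_n<s_{n+1}=1$. The positions $(y_1,\dots,y_n)$ for which the points
  $(s_j,y_j)$ form a chain in $\Delta$ fill a set of measure
  \begin{equation}\label{E:volume}
    \prod_{j=1}^n2R(s_{j+1}-s_j)\le(2R/n)^n.
  \end{equation}
  Integrating the left side over the times gives
  $\frac1{n!}\int_{\Delta^n}\chi_n=(2R)^n/(2n)!$.

  In $M_R(\rho)$, use $\chi_n(\bfeta)\le1$. The integral in $\bfeta$ is then at
  most $\|\rho\|_{L^1}^n$, so
  $M_R(\rho)\le\sum_n(R^2\|\rho\|_{L^1}/2)^n/(2n)!$. This gives the first bound.

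  In $M_R(\psi)$, integrate first over the positions of $\bfeta$.
  By~\eqref{E:volume}, the integral in $\bfeta$ is at most
  $(2R\|\psi\|_{L^1}/n)^n$. Since $(3n)!\le(3n)^n(2n)!$,
  \[
    M_R(\psi)\le1+\sum_{n\ge1}\frac{(R^3\|\psi\|_{L^1})^n}{n^n(2n)!}
    \le\sum_{n\ge0}\frac{(3R^3\|\psi\|_{L^1})^n}{(3n)!},
  \]
  which gives the second bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:UB}]
  For $\ell>0$, we have $Q\le Q_N+\rho_{N,\ell}+\psi_\ell$ on $[-1,1]\times\bR$,
  where
  \[
    \rho_{N,\ell}\coloneqq(Q-Q_N)1_{[-1,1]\times[-\ell,\ell]},\qquad
    \psi_\ell(t)\coloneqq\ell^{-\alpha}|t|^{-\beta}1_{[-1,1]}(t).
  \]
  Lemmas~\ref{L:mult}.b), \ref{L:QN} and~\ref{L:crude} give
  \[
    \limsup_{R\to\infty}\frac1R\log M_R(Q)\le2D+\|\rho_{N,\ell}\|_{L^1}^{1/2}
    +\Big(\frac{6\,\ell^{-\alpha}}{1-\beta}\Big)^{1/3}.
  \]
  As $N\to\infty$, $\|\rho_{N,\ell}\|_{L^1}\to0$ by dominated convergence. It
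  remains to let $\ell\to\infty$.
\end{proof}

\section{Upper bound for the \texorpdfstring{$p$}{p}-th moment}\label{S:UBp}

The passage to higher moments is immediate.

\begin{theorem}\label{T:UBp}
  $\displaystyle\limsup_{R\to\infty}\,\sup_{p\ge2}\frac1R\log\|U_{R,p}\|_p\le D$.
\end{theorem}

\begin{proof}
  By~\eqref{E:nelson} and~\eqref{E:second},
  $\|U_{R,p}\|_p\le\|U_{R,2}\|_2=M_R(Q)^{1/2}$ for all $p\ge2$. Apply
  Theorem~\ref{T:UB}.
\end{proof}

\section{Lower bound}\label{S:LB}

We now prove the matching lower bound, and check that $D$ is finite and positive.

\begin{theorem}\label{T:LB}
  $\displaystyle\liminf_{R\to\infty}\,\inf_{p\ge2}\frac1R\log\|U_{R,p}\|_p\ge D$.
\end{theorem}

\begin{proof}
  Fix $f\in\cF_+$. The functions $K_{t,x}$ and $\partial_tK_{t,x}$ are bounded on
  the support of $f$, uniformly in $(t,x)$. So $V_f$ satisfies the hypotheses of
  Theorem~\ref{T:det}.b).

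  For $\varphi\in\cD$, the function $\int\varphi(\xi)K_\xi\,\ud\xi$ has norm
  $\|\varphi\|_{\cH}$ in $\cK$, by~\eqref{E:factor}. Its inner product with $f$
  is $\int\varphi V_f$, so $|\int\varphi V_f|\le\|\varphi\|_{\cH}\|f\|_{\cK}$.
  By the Riesz representation theorem, there is $h\in\cH$ with
  $\|h\|_{\cH}\le\|f\|_{\cK}$ and $\langle\varphi,h\rangle_{\cH}=\int\varphi V_f$
  for all $\varphi\in\cD$. The approximation described in
  Section~\ref{S:background} then gives
  \[
    \langle\chi_n1_{\Delta^n},h^{\otimes n}\rangle_{\cH^{\otimes n}}
    =\int_{\Delta^n}\chi_n(\bxi)\prod_{j=1}^nV_f(\xi_j)\,\ud\bxi.
  \]
  By~\eqref{E:wick} and H\"older's inequality with exponents $p$ and $p/(p-1)$,
  \[
    v_R(V_f)=\bE\big[U_{R,p}\,\cE\big(\sqrt{R(p-1)}\,h\big)\big]
    \le\|U_{R,p}\|_p\,e^{R\|f\|_{\cK}^2/2}.
  \]
  The left side does not depend on $p$. By Theorem~\ref{T:det}.b), the lower
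  limit in the statement is at least $\Phi(V_f)-\frac12\|f\|_{\cK}^2$. Take the
  supremum over $f$.
\end{proof}

\begin{lemma}\label{L:D}
  $0<D<\infty$.
\end{lemma}

\begin{proof}
  On $[-1,1]\times\bR$ we have $Q\le Q1_{[-1,1]^2}+\psi_1$. So
  Lemmas~\ref{L:mult}.b) and~\ref{L:crude} show that $R^{-1}\log M_R(Q)$ is
  bounded in $R$. By~\eqref{E:second} and Theorem~\ref{T:LB}, $D<\infty$.

  Fix a nonzero $f\in\cF_+$. Since $V_f$ is continuous and strictly positive,
  \[
    c\coloneqq\inf_{t\in[0,1]}\int_{\bR}V_f(t,x)e^{-2|x|}\,\ud x>0.
  \]
  For $0<\delta\le1$, the function $g(x)=\sqrt\delta\,e^{-\delta|x|}$ satisfies
  $\|g\|_{L^2}=1$, $\|g'\|_{L^2}^2=\delta^2$ and $\int V_f(t,\cdot)g^2\ge c\delta$.
  Hence $\lambda(V_{2\delta f/c}(t,\cdot))\ge2\delta^2-\delta^2=\delta^2$ for all
  $t\in[0,1]$. It follows that $D\ge\delta-2\delta^2\|f\|_{\cK}^2/c^2$, which is
  positive for small $\delta$.
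\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
  By Lemma~\ref{L:D}, $D\in(0,\infty)$. By Theorems~\ref{T:UBp} and~\ref{T:LB},
  $R^{-1}\log\|U_{R,p}\|_p\to D$ uniformly in $p\ge2$. In view of
  Lemma~\ref{L:scaling}, this is~\eqref{E:main}. Finally,
  $\log\bE|u_\theta(t,x)|^p=p\log\|u_\theta(t,x)\|_p$ and
  \[
    t_p^{\frac{4-\alpha-\beta}{3-\alpha}}
    =(p-1)^{\frac1{3-\alpha}}\,t^{\frac{4-\alpha-\beta}{3-\alpha}}.
  \]
  Keeping $t$ fixed gives~\eqref{E:main-p}, and keeping $p$ fixed
  gives~\eqref{E:main-t}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B12} Balan, R.M. (2012). The stochastic wave equation with
multiplicative fractional noise: a Malliavin calculus approach.
\emph{Potential Anal.} \textbf{36}, 1--34.

\bibitem{BCC22} Balan, R.M., Chen, L. and Chen, X. (2022). Exact asymptotics of
the stochastic wave equation with time-independent noise.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{58}, 1590--1620.

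\bibitem{BCW1} Balan, R.M., Chen, L. and Wang, J. (2026). Exact
super-exponential moment growth for the one-dimensional hyperbolic Anderson
model: Skorohod regime. Preprint, arXiv:2611.37647.

\bibitem{BCW2} Balan, R.M., Chen, L. and Wang, J. (2026). Exact exponential
growth for one-dimensional wave equations with time-dependent potentials.
Preprint, arXiv:2611.38873.

\bibitem{BC16} Balan, R.M. and Conus, D. (2016). Intermittency for the wave and
heat equations with fractional noise in time. \emph{Ann. Probab.} \textbf{44},
1488--1534.

\bibitem{Ba61} Bargmann, V. (1961). On a Hilbert space of analytic functions and
an associated integral transform. Part I. \emph{Comm. Pure Appl. Math.}
\textbf{14}, 187--214.

\bibitem{Bi61} Birman, M.Sh. (1961). On the spectrum of singular boundary-value
problems. \emph{Mat. Sb.} \textbf{55}, 125--174.

\bibitem{C26} Chen, L. (2026). Stratonovich waves driven by space-time Gaussian
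noise. Preprint, arXiv:2611.23014.

\bibitem{DM09} Dalang, R.C. and Mueller, C. (2009). Intermittency properties in
a hyperbolic Anderson problem. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}
\textbf{45}, 1150--1164.

\bibitem{FS09} Flajolet, P. and Sedgewick, R. (2009). \emph{Analytic
Combinatorics}. Cambridge University Press.

\bibitem{J08} Johnston, S. (2008). Particle propagators on discrete spacetime.
\emph{Classical Quantum Gravity} \textbf{25}, 202001.

\bibitem{Le16} L\^e, K. (2016). A remark on a result of Xia Chen.
\emph{Statist. Probab. Lett.} \textbf{118}, 124--126.

\bibitem{Ne73} Nelson, E. (1973). The free Markoff field.
\emph{J. Funct. Anal.} \textbf{12}, 211--227.

\bibitem{N06} Nualart, D. (2006). \emph{The Malliavin Calculus and Related
Topics}. Second edition. Springer.

\bibitem{Sch61} Schwinger, J. (1961). On the bound states of a given potential.
\emph{Proc. Natl. Acad. Sci. USA} \textbf{47}, 122--129.

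\bibitem{Si76} Simon, B. (1976). The bound state of weakly coupled Schr\"odinger
operators in one and two dimensions. \emph{Ann. Physics} \textbf{97}, 279--288.

\bibitem{WXZ26} Wang, X., Xia, P. and Zheng, G. (2026). Hyperbolic Anderson
model with time-independent rough noise: solvability and exact asymptotics.
Preprint, arXiv:2611.37469.

\end{thebibliography}

\end{document}
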